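\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Erd\H os--Szekeres bound\\ for pseudo-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holmsen, Mojarrad, Pach, and Tardos showed that a pseudo-configuration without $n$ points in convex position has at most $2^{n+O(\sqrt{n\log n})}$ points. We give a short, self-contained proof of their theorem. On a large subset, we round the slopes consistently to a small number of values. Two further applications of the pigeonhole principle and one double count then reduce the problem to the classical cup-cap bound. No positive fraction theorem, large deviation estimate, or iteration is needed. The constant in the error term comes out slightly smaller than in the original proof.
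\end{abstract}

\section{Introduction}

A finite planar set is in {\em general position} if no line contains three of its points, and in {\em convex position} if each of its points is a vertex of its convex hull. Let $e(n)$ be the least $N$ such that any $N$ points in general position include $n$ in convex position. Erd\H os and Szekeres \cite{ES35,ES60} proved that $2^{n-2}+1\le e(n)\le 4^n$ and conjectured that the lower bound is the truth. The base of the exponential was determined by Suk \cite{Suk}. (All logarithms in this note are binary.)

\begin{theorem}[Suk, 2017]
We have $e(n)\le 2^{n+O(n^{2/3}\log n)}$.
\end{theorem}

\paragraph{Pseudo-configurations.}
An {\em arrangement of pseudolines} is a family of simple plane curves, unbounded in both directions, every two of which have exactly one common point and cross there. A {\em pseudo-configuration} is a finite set $P$ together with an arrangement consisting of one pseudoline $\ell(p,q)$ for each pair $\{p,q\}\subseteq P$, where $\ell(p,q)\cap P=\{p,q\}$. The arc of $\ell(p,q)$ from $p$ to $q$ is a {\em pseudosegment}. Remove from the plane a set $Q\subseteq P$ and all pseudosegments it spans. The complement of the unbounded component of what remains is the {\em convex hull} of $Q$. The set $Q$ is in {\em convex position} if none of its points lies in the convex hull of the others.

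Holmsen, Mojarrad, Pach, and Tardos \cite{HMPT} sharpened Suk's bound and extended it to this setting.

\begin{theorem}[Holmsen--Mojarrad--Pach--Tardos, 2020]\label{main}
For $n\ge3$, let $b(n)$ be the least $N$ such that every pseudo-configuration with at least $N$ points has $n$ points in convex position. Then
\[ b(n)\le 2^{n+O(\sqrt{n\log n})}. \]
\end{theorem}

Our aim is to give a simpler proof of Theorem~\ref{main}.

\begin{remark}\label{constant}
The proof yields $b(n)\le 2^{n+(2\sqrt3+o(1))\sqrt{n\log n}}$. The constant $2\sqrt3\approx3.46$ may be compared with $8\sqrt2/3\approx 3.77$, obtained in \cite{HMPT} by a separate optimization.
\end{remark}

\paragraph{Earlier proofs.}
The argument of \cite{HMPT} follows that of Suk. A positive fraction theorem \cite{PV} provides many well-populated regions around a convex polygon. Dilworth's theorem is applied in each region, and four kinds of convex chains are extracted and joined across regions. For pseudo-configurations, several steps rest on inspecting configurations of five or six points.

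For ordinary point sets, better error terms have recently been found. Hu, Shao, and Shen \cite{HSS} obtained $O(n^{1/3})$. They encode points by lattice paths and select many paths that stay close together, using a large deviation estimate and an adaptive subdivision. They then join cups and caps along common tangents to pass to a subset with shorter cups and caps, and repeat the process at finer and finer scales. A sequel \cite{HSS2}, of which we have seen only excerpts, reaches $O(\log n)$ by a local count and another geometric reduction. We do not match these error terms.

Our proof shares two ideas with \cite{HSS}. One is to keep points with similar encodings; such encodings go back to \cite{MS,NY}, see also \cite{Baek,BB}. The other is to close up a cup and a cap with a common first point against a cup and a cap with a common last point. Pairs of this kind are the split polygons of Baek and Balko \cite{BB}, and they play the role of the left and right chains of \cite{Suk,HMPT}. The count of monochromatic triples at the end is borrowed from the work of Suk and Zeng \cite{SZ} on block-monotone paths.

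The new step is Proposition~\ref{rounding}. If the encodings agree {\em exactly} at a few checkpoints, then the slopes can be rounded to a few colors, each of which is a transitive relation. After this, chains can be joined by comparing colors, with no regions or tangents, and a single round of pigeonholing suffices.

\paragraph{Families of convex bodies.}
A family of planar convex bodies is in {\em convex position} if no member lies in the convex hull of the others, and in {\em general position} if all its triples are in convex position. Let $c'(n)$ be the least $N$ such that any $N$ bodies in general position, no two with more than two common boundary points, include $n$ in convex position \cite{PT}. Let $c(n)$ be the analogous number for pairwise disjoint bodies \cite{BF}. Dobbins, Holmsen, and Hubard \cite{DHH} proved that $c'(n)\le b(n)$. Hence, as in \cite{HMPT}, Theorem~\ref{main} gives
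\[ e(n)\le c(n)\le c'(n)\le b(n)\le 2^{n+O(\sqrt{n\log n})}. \]

Section~2 collects three standard facts, with proofs. Theorem~\ref{main} is proved in Section~3.

\section{Auxiliary results}

Let $P$ be a pseudo-configuration, and put $T=\binom{|P|}{2}$. Pairs of points are called {\em edges}. For an ordinary point set everything in this section is familiar: order the points from left to right, and rank the edges by slope.

\paragraph{Slopes.}
The following description of $P$ is its allowable sequence, due to Goodman and Pollack \cite{GP}.

\begin{obs}\label{slopes}
There are a linear order $<$ on $P$ and a bijection $s$ from the edges to $\{1,\dots,T\}$ such that every triple $p<q<r$ satisfies one of the following:
\begin{itemize}
\item[(i)] $s(pq)<s(pr)<s(qr)$, and the triangle $pqr$ is oriented counterclockwise;
\item[(ii)] $s(pq)>s(pr)>s(qr)$, and the triangle $pqr$ is oriented clockwise.
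\end{itemize}
\end{obs}

\begin{proof}
Let $[pq]$ be the end of $\ell(p,q)$ reached by traveling from $p$ through $q$. The $2T$ ends are cyclically ordered at infinity. Since any two pseudolines cross once, $[pq]$ and $[qp]$ are opposite in this order. Number $T$ consecutive ends $1,\dots,T$ counterclockwise. If $[pq]$ receives the number $t$, put $p<q$ and $s(pq)=t$.

A counterclockwise triangle $xyz$ has its six ends in the cyclic order $[xy]$, $[xz]$, $[yz]$, $[yx]$, $[zx]$, $[zy]$, and three consecutive ones are numbered. After renaming $x,y,z$ cyclically, these are either $[xy],[xz],[yz]$ or $[xz],[yz],[yx]$. In the first case $x<y<z$ and (i) holds. In the second, $y<x<z$ and (ii) holds. In particular, $<$ is transitive.
\end{proof}

We call $s(pq)$ the {\em slope} of $pq$.

\paragraph{Cups and caps.}
A sequence $p_0<\dots<p_a$ is a {\em cup} of {\em length} $a$ if the slopes of its edges $p_0p_1,\dots,p_{a-1}p_a$ increase, and a {\em cap} if they decrease. A single point or a single edge is both. By Observation~\ref{slopes}, deleting a point from a cup (cap) leaves a cup (cap).

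\begin{obs}\label{polygon}
If a cup of length $a\ge1$ and a cap of length $a'\ge1$ both lead from $p$ to $q$, then their union consists of $a+a'$ points in convex position.
\end{obs}

\begin{proof}
Increasing triples are counterclockwise in the cup and clockwise in the cap, so the two share only $p$ and $q$. Let $x<y$ be consecutive in the cup. We claim that $xyz$ is counterclockwise for every other point $z$ of the union. This is clear if $z$ is in the cup, so let $z$ be an inner point of the cap. If $z>x$, then $s(zq)<s(pq)\le s(xq)$, whence $s(xz)>s(xq)\ge s(xy)$. If $z<x$, then $s(pz)>s(pq)\ge s(px)$, whence $s(zx)<s(px)<s(xy)$. Either way the claim follows from Observation~\ref{slopes}. Edges of the cap are symmetric.

Thus each point $x$ of the union lies on a pseudoline $\ell(x,y)$ that has all points except $x$ and $y$ strictly on one side. The ray of $\ell(x,y)$ from $x$ away from $y$ misses all pseudosegments spanned by the points other than $x$. So $x$ is outside their convex hull.
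\end{proof}

We need only a weak form of the cup-cap theorem.

\begin{theorem}[Erd\H os--Szekeres \cite{ES35}]\label{cupcap}
If all cups in $Y\subseteq P$ have length at most $a$ and all caps in $Y$ have length at most $a'$, then $|Y|\le2^{a+a'}$.
\end{theorem}

\begin{proof}
If $a=0$ or $a'=0$, then $|Y|\le1$. Otherwise, let $Y'$ be the set of last points of cups of length $a$ in $Y$. Then $Y\setminus Y'$ has no cup of length $a$. Also, $Y'$ has no cap of length $a'$: such a cap would start where a cup of length $a$ ends, and one of the two could be extended by an edge of the other. Apply induction to both sets.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $P$ be a pseudo-configuration without $n$ points in convex position. By Observation~\ref{polygon}, a cup and a cap with the same endpoints have total length less than $n$. In particular, every cup or cap has length at most $n-2$. Let $d$ be a positive integer, to be chosen at the end, and put $k=\lceil 2n/d\rceil$.

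\paragraph{Rounding the slopes.}
We first replace the slopes by $k$ colors, at the price of passing to a subset.

\begin{prop}\label{rounding}
There are a set $X\subseteq P$ with $|P|\le 2n(d+1)^k|X|$ and a coloring $\chi$ of the edges of $X$ by $1,\dots,k$ with the following properties.
\begin{itemize}
\item[(i)] If two edges $e,e'$ share a point and $s(e)<s(e')$, then $\chi(e)\le\chi(e')$.
\item[(ii)] For each $j$, the longest cup and the longest cap in $X$ that use only color $j$ have total length at most $d$.
\end{itemize}
\end{prop}

\begin{proof}
Let $p\in P$ and $0\le t\le T$. Using only edges of slope at most $t$, let $u_p(t)$ be the length of the longest cup {\em ending} at $p$, and $v_p(t)$ the length of the longest cap {\em starting} at $p$. Both functions are nondecreasing. Concatenation shows that if a cup or cap from $p$ to $q$ has length $a\ge1$ and all its slopes lie in $(t,t']$, then
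\begin{equation}\label{extend}
u_q(t')\ge u_p(t)+a\ \text{ for a cup},\qquad v_p(t')\ge v_q(t)+a\ \text{ for a cap}.
\end{equation}

The sum $h_p=u_p+v_p$ starts at $0$ and stays below $2n$. It grows by at most one at each step. Indeed, $u_p$ can grow at $t$ only if the edge of slope $t$ ends at $p$, and $v_p$ only if this edge starts at $p$. In either case the growth is one, since deleting the neighbor of $p$ from an optimal cup or cap leaves one with all slopes below $t$.

Put $t_0(p)=0$, and for $1\le j\le k$ let $t_j(p)$ be the largest $t\le T$ with $h_p(t)\le jd$. Then $t_k(p)=T$. The {\em signature} of $p$ is the sequence of pairs
\[ (U_j,V_j)=\bigl(u_p(t_j(p)),\,v_p(t_j(p))\bigr),\qquad 0\le j\le k. \]
As $U_j+V_j=\min\{jd,h_p(T)\}$, the signature is determined by $h_p(T)$ and the $k$ differences $U_j-U_{j-1}\in\{0,\dots,d\}$. So there are at most $2n(d+1)^k$ signatures. Let $X$ be a largest set of points with the same signature.

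Let $p<q$ be points of $X$, and apply \eqref{extend} to the single edge $pq$. If $t_j(p)<s(pq)\le t_j(q)$, we get $U_j\ge U_j+1$. If $t_j(q)<s(pq)\le t_j(p)$, we get $V_j\ge V_j+1$. Therefore, for every $j$,
\[ s(pq)\le t_j(p)\iff s(pq)\le t_j(q). \]
We may thus define $\chi(e)$ as the index $j$ with $t_{j-1}(p)<s(e)\le t_j(p)$, where $p$ is {\em either} endpoint of $e$. Computing both colors at the shared point gives (i).

A cup of color $j$ from $p$ to $q$ has all its slopes in $(t_{j-1}(p),t_j(q)]$, so by \eqref{extend} its length is at most $U_j-U_{j-1}$. A cap of color $j$ from $p$ to $q$ has all its slopes in $(t_{j-1}(q),t_j(p)]$, so its length is at most $V_j-V_{j-1}$. These two bounds add up to at most $d$, which proves (ii).
\end{proof}

From now on we work in $X$. By (i), colors weakly increase along cups and weakly decrease along caps, and a strict inequality between the colors of adjacent edges forces the same inequality between their slopes. Moreover, (i) and Observation~\ref{slopes} show that each color is transitive:
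\begin{equation}\label{transitive}
p<q<r,\quad \chi(pq)=\chi(qr)=j\quad\Longrightarrow\quad\chi(pr)=j.
\end{equation}

\paragraph{Left and right forks.}
Fix a color $j$. A {\em left $j$-fork} consists of a cup with all colors below $j$ and a cap with all colors above $j$ that have the same first point. A {\em right $j$-fork} consists of a cup with all colors above $j$ and a cap with all colors below $j$ that have the same last point. The cup and the cap may have length zero. The {\em size} of a fork is the sum of their lengths. One should picture the left and right parts of a convex polygon whose top and bottom edges have color $j$.

For $x\in X$, put
\[ X_j^-(x)=\{p\in X: p<x,\ \chi(px)=j\},\qquad X_j^+(x)=\{q\in X: q>x,\ \chi(xq)=j\}. \]

\begin{obs}\label{join}
A left $j$-fork in $X_j^-(x)$ and a right $j$-fork in $X_j^+(x)$ have total size less than $n$.
\end{obs}

\begin{proof}
Join the last point of the left cup to the first point of the right cup. The new edge has color $j$ by \eqref{transitive}. The edges before it have smaller colors and those after it have larger colors, so the result is a cup. In the same way, the two caps join into a cap. This cup and this cap have the same endpoints, so their total length is less than $n$.
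\end{proof}

\begin{obs}\label{small}
Suppose that in $B\subseteq X$ all left $j$-forks have size at most $L$ and all right $j$-forks have size at most $R$. Then $|B|\le n^2\,2^{L+R+d}$.
\end{obs}

\begin{proof}
For $z\in B$, let $f(z)$ be the length of the longest cup in $B$ that starts at $z$ and has all colors below $j$. Let $g(z)$ be the length of the longest cup in $B$ that ends at $z$ and has all colors above $j$. The pair $(f(z),g(z))$ divides $B$ into at most $n^2$ classes. Consider one class $Y$, with values $(f,g)$.

Cut a cup in $Y$ into its parts with colors below, equal to, and above $j$. The first part has length at most $f$, and the last at most $g$. Cut a cap in $Y$ into its parts with colors above, equal to, and below $j$. The first part forms a left $j$-fork with a cup of length $f$ in $B$, so its length is at most $L-f$. Likewise, the last part has length at most $R-g$. The two middle parts have total length at most $d$, by Proposition~\ref{rounding}(ii). Hence the longest cup and the longest cap in $Y$ have total length at most $L+R+d$, and Theorem~\ref{cupcap} gives $|Y|\le2^{L+R+d}$.
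\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
For $x\in X$, let $L_j(x)$ be the largest size of a left $j$-fork in $X_j^-(x)$, or $-1$ if this set is empty. It takes at most $2n$ values. So there is a set $Z\subseteq X$ with $|X|\le(2n)^k|Z|$ on which all of $L_1,\dots,L_k$ are constant. We bound $|Z|$ by counting its monochromatic triples.

Let $x<y$ be points of $Z$, and put $j=\chi(xy)$. The middle point of any monochromatic triple $x<z<y$ lies in
\[ B=X_j^+(x)\cap X_j^-(y). \]
Put $L=L_j(x)=L_j(y)$, and note that $L\ge0$ because $x\in X_j^-(y)$. Left $j$-forks in $B$ have size at most $L_j(y)=L$. By Observation~\ref{join}, right $j$-forks in $B$ have size less than $n-L_j(x)=n-L$. Observation~\ref{small} now gives $|B|\le m$, where $m=n^2\,2^{n+d}$. Thus $Z$ has at most $m\binom{|Z|}{2}$ monochromatic triples.

On the other hand, any $M=2^k+1$ points of $Z$ contain a monochromatic triple. To see this, assign to each of them the set of colors of its edges to the earlier ones. Two points $z<y$ receive the same set. This set contains $\chi(zy)$, so $\chi(xz)=\chi(zy)$ for some $x<z$ among the $M$ points, and \eqref{transitive} applies. If $|Z|\ge M$, averaging over all $M$-element subsets of $Z$ yields
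\[ \binom{|Z|}{3}\Big/\binom{M}{3}\le m\binom{|Z|}{2}. \]
Hence $|Z|\le 2+3\binom M3m\le 8^km$, a bound that also holds if $|Z|<M$. Altogether,
\[ |P|\le 2n(d+1)^k\cdot(2n)^k\cdot8^k\cdot n^2\,2^{n+d}=2n^3\bigl(16n(d+1)\bigr)^k\,2^{n+d}. \]
Take $d=\lceil\sqrt{3n\log n}\,\rceil$. Then $k=(2+o(1))n/d$ and $\log(16n(d+1))=(\frac32+o(1))\log n$, so
\[ \log|P|\le n+d+(3+o(1))\frac{n\log n}{d}=n+\bigl(2\sqrt3+o(1)\bigr)\sqrt{n\log n}. \]
This proves Theorem~\ref{main}, with the constant stated in Remark~\ref{constant}. \qed

\end{document}
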